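\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemm}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Defin}{Definition}
\theoremstyle{remark}
\newtheorem{rema}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\BMO}{\mathrm{BMO}}

\title[Euler equations with unbounded vorticity]{Euler equations with unbounded vorticity beyond the Yudovich and Vishik classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the 2D incompressible Euler equations, in the plane and the half-plane, for vorticities in Morrey--Campanato spaces where a weight $\rho$ limits the drift of the local averages from scale to scale. We prove local existence, uniqueness and propagation of regularity when $\rho$ is sublinear. This allows singularities as strong as $(\ln\ln\frac1{|x|})^2$, which violate Yudovich's condition. The solution is global under an Osgood condition on $\rho$, and no regularity is lost when $\rho$ is bounded. The three conditions are sharp: the first two in the half-plane and the last one in the plane.
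\end{abstract}

\maketitle

\begin{quote}
\footnotesize\tableofcontents
\end{quote}

\section{Introduction}

Let $D$ be the plane $\R^2$ or the half-plane $\R^2_+=\{x_2>0\}$. The vorticity of an ideal incompressible fluid filling $D$ obeys
\begin{equation}\label{E}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=K*(\kappa\omega),\qquad \omega_{|t=0}=\omega_0,
\end{equation}
where $K(x)=x^\perp/(2\pi|x|^2)$. In the plane $\kappa=1$. In the half-plane we always extend $\omega$ to an even function of $x_2$ and take $\kappa=\operatorname{sgn}x_2$, which is the method of images. Thus all functions are defined on $\R^2$, and $\kappa\omega$ solves the planar equation. We fix $p\in(1,2)$. A \emph{weak solution} on $[0,T]$ is a function $\omega\in L^\infty(0,T;L^p\cap L^r)$, for some $r>2$, such that $\kappa\omega$ solves the planar Cauchy problem in the sense of distributions.

Yudovich proved global existence and uniqueness for bounded vorticity \cite{Y1}. In \cite{Y2} he allowed $\|\omega_0\|_{L^q}\le\Theta(q)$ with
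\begin{equation}\label{Yud}
\int^\infty\frac{dq}{q\,\Theta(q)}=\infty;
\end{equation}
see also \cite{CS}. This covers the singularity $\ln\ln\frac1{|x|}$, but no power of it larger than one. Vishik \cite{V} considered data whose first $n$ Littlewood--Paley blocks have $L^\infty$ norms adding up to $O(\Gamma(n))$. He obtained a unique local solution for $\Gamma=\ln$ and a global one for $\Gamma=\ln^{1/2}$. He also showed that a solution which stays bounded in $\BMO$ is unique. This criterion has been extended \cite{DM,IKKL}, but it concerns the solution and not the datum, and Shikh Khalil \cite{SK} recently proved norm inflation in $\BMO$. Stronger singularities have been handled for data of a special structure \cite{EMS,HQSZ}. In the other direction, uniqueness is now known to fail for data lying in every $L^q$, $q<\infty$ \cite{Choi}, and even with $\Theta(q)=q\ln^{1+\varepsilon}q$ \cite{HQSZ}.

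The propagation of mean oscillation bounds was begun by Bernicot and Keraani \cite{BK}. Bernicot and Hmidi \cite{BH} then treated the spaces $L^\alpha mo_F$ recalled below. For $\omega_0\in L^p\cap L^\alpha mo_{\ln}$ and $0<\alpha<1$ they built a unique global solution in the larger space $L^\alpha mo_{1+\ln}$, and they expected this loss to be removable. Chen, Miao and Zheng \cite{CMZ} studied $L^\alpha mo$ itself and obtained uniqueness for $\alpha\ge1$.

Our aim is to find how far the theorem of \cite{BH} extends inside $L^\alpha mo$. We say that a disc has \emph{depth} $n$ if its radius is $e^{-n}$. We write $f_B=\fint_Bf$ and, for real numbers $1\le n\le m$,
\[
\Omega_f(n,m)=\sup\Big\{\fint_{B'}|f-f_B|\ :\ B'\subset B,\ B\text{ of depth }n,\ B'\text{ of depth }m\Big\}.
\]

\begin{Defin}
Let $\alpha>0$ and $f\in L^p(\R^2)$.
\begin{enumerate}
\item $f\in L^\alpha mo$ if $\Omega_f(n,n)\le Cn^{-\alpha}$. It belongs to $L^\alpha mo_F$ if in addition $|f_{B'}-f_B|\le CF(m/n)$ whenever $2B'\subset B$, where $n$ and $m$ are the depths of $B$ and $B'$.
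\item A \emph{weight} is a nondecreasing function $\rho:[0,\infty)\to[1,\infty)$. It is \emph{sublinear} if $\rho(s)/s$ is nonincreasing. We say that $f\in\cL^\alpha_\rho$ if
\[
\|f\|_{\alpha,\rho}=\|f\|_{L^p}+\sup_{1\le n\le m}\frac{\Omega_f(n,m)}{n^{-\alpha}+\rho(\ln m)\ln(m/n)}<\infty .
\]
\end{enumerate}
\end{Defin}

Every $\cL^\alpha_\rho$ is contained in $L^\alpha mo$. Here is the main result.

\begin{Theo}\label{main}
Let $D=\R^2$ or $\R^2_+$, let $\alpha\in(0,1)$, and let $\rho$ be a sublinear weight. For $\omega_0\in\cL^\alpha_\rho$ the system \eqref{E} has a unique weak solution on $[0,T_*)$, where
\[
T_*=\frac{c(\alpha,p,\rho)}{\|\omega_0\|_{\alpha,\rho}}\int_1^\infty\frac{ds}{s\rho(s)}\in(0,\infty].
\]
It is transported by a flow of measure preserving homeomorphisms, and $\omega\in L^\infty_{\rm loc}([0,T_*);\cL^\beta_\rho)$
\begin{enumerate}
\item with $\beta=\alpha/3$ in all cases;
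\item for every $\beta<\alpha$ if $\rho(s)=o(s)$, in particular whenever $T_*=\infty$;
\item with $\beta=\alpha$ if $\rho$ is bounded.
\end{enumerate}
\end{Theo}

\begin{rema}
One has $L^\alpha mo_{\ln}\subset\cL^\alpha_1\subset L^\alpha mo_{1+\ln}$, so the case $\rho=1$ contains the main theorem of \cite{BH} and gives a space which is globally preserved. The first inclusion is strict, as $\operatorname{sgn}(x_1)|\ln|x_1||^{-\alpha}$, cut off near the origin, shows. The other spaces $L^\alpha mo_F$ admitted as data in \cite{BH} all lie in $L^\alpha mo_{\ln}$, by \cite[Proposition 3]{BH}.
\end{rema}

\begin{rema}
Let $0<\gamma\le1$ and $\rho(s)=(1+s)^\gamma$. By Lemma \ref{member}, $\cL^\alpha_\rho$ contains $(\ln\ln\frac1{|x|})^{1+\gamma}$, cut off near the origin, and its sum with any compactly supported H\"older function. These data violate \eqref{Yud}, and their averages grow too fast for the well-posedness theorems of \cite{V,BK,BH,CMZ}. In this range existence in a uniqueness class is new, to our knowledge. When $T_*=\infty$ the data do satisfy \eqref{Yud}, and the new information is the regularity.
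\end{rema}

The next two theorems show that the three conditions on $\rho$ cannot be relaxed.

\begin{Theo}\label{loss}
Let $D=\R^2$ and $\alpha\in(0,1)$. There is $T_0>0$ with the following properties.
\begin{enumerate}
\item For every unbounded sublinear weight $\rho$ there is a continuous compactly supported $\omega_0\in\cL^\alpha_\rho$ such that $\omega(t)\notin L^\alpha mo$ for all rational $t\in(0,T_0)$.
\item There is a continuous compactly supported $\omega_0\in L^1mo\subset L^\alpha mo_{\ln}$ such that $\omega(t)$ lies neither in $L^1mo$ nor in $L^\alpha mo_{\ln}$ for rational $t\in(0,T_0)$.
\end{enumerate}
\end{Theo}

So the loss in \cite{BH} is real, and so is a loss in $L^1mo$, a question raised in \cite{CMZ}.

\begin{Theo}\label{break}
Let $D=\R^2_+$ and $\alpha\in(0,1)$.
\begin{enumerate}
\item Let $\rho(s)=(1+s)\rho_0(s)$, where $\rho_0$ is an unbounded sublinear weight. There is a compactly supported $\omega_0\in\cL^\alpha_\rho$ for which no weak solution belongs to $L^\infty(0,T;\BMO)$, however small $T>0$ is.
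\item Let $\rho$ be a sublinear weight with $\int_1^\infty\frac{ds}{s\rho(s)}<\infty$. There are a compactly supported $\omega_0\in\cL^\alpha_\rho$ and a weak solution in which a boundary particle reaches a stagnation point by a finite time $T$. No weak solution with this datum has an Osgood velocity on $[0,T]$. In particular none belongs to $L^\infty(0,T;\BMO)$.
\end{enumerate}
\end{Theo}

\begin{rema}
For $\rho(s)=(1+s)^\gamma$ in the half-plane, the local theory therefore holds exactly for $\gamma\le1$, and the global theory exactly for $\gamma=0$. The extension of \cite{BH} to the whole of $L^\alpha mo$, $\alpha<1$, is false in both domains. Two questions remain open. We do not know whether weak solutions are unique for all data in $L^\alpha mo$, since Theorem \ref{break} gives breakdown and not nonuniqueness. Nor do we know whether Theorem \ref{break} holds in the plane.
\end{rema}

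As in \cite{BK,BH}, Theorem \ref{main} rests on a composition estimate. The new point is to use it one scale at a time. If the flow distorts distances of size $e^{-n}$ by a factor $e^{V(t,n)}$, we find in substance
\[
\partial_tV(t,n)\lesssim n^{1-\alpha}+\sum_{q\le n}\rho(\ln q)\frac{V(t,q)}q .
\]
Bounding $V(t,q)$ by $V(t,n)$ costs a factor $\rho(\ln n)\ln n$ and leads to Vishik's threshold. When $V$ grows like a power of $q$, only the indices $q\approx n$ matter and the factor $\ln n$ disappears. The proof of Theorem \ref{break} shows that a boundary realizes this inequality.

Section \ref{tools} collects the tools and Section \ref{pers} proves Theorem \ref{main}. The counterexamples are built in Section \ref{opt}. Two technical lemmata are proved in the appendix.

\section{Functional tools}\label{tools}

Constants $C,c>0$ may depend on $p,\alpha,\rho$. A sublinear weight satisfies, for $0<s\le s'$,
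\begin{equation}\label{rho}
\rho(s')-\rho(s)\le(s'-s)\frac{\rho(s)}s,\qquad\rho(s+s')\le\rho(s)+\rho(s'),\qquad\rho(s)\le C(1+s).
\end{equation}

\subsection{The space $\cL^\alpha_\rho$}
This space lies in $L^p\cap\BMO$, hence in $L^r$ for $p\le r<\infty$. Its norm is translation invariant, so mollification does not increase it. We put
\[
\tau(n)=\rho(\ln n)/n .
\]

\begin{Lemm}\label{member}
Let $\alpha\in(0,1)$ and let $\rho$ be a weight with $\rho(s)/s^2$ nonincreasing. Each of the following conditions on $f\in L^p$ implies $f\in\cL^\alpha_\rho$.
\begin{enumerate}
\item $|f(x)-f(y)|\le C|\ln|x-y||^{-\alpha}$ for $|x-y|\le1/2$.
\item $\Omega_f(n,n)\le C\tau(n)$ for $n\ge1$.
\item $f$ is supported in $B(0,e^{-2})$, even in $x_2$ and locally Lipschitz on $\{x_2\ne0\}$, with $|\nabla f|\le C\tau(b)/|x_2|$, where $b=\ln(1/|x_2|)$.
\end{enumerate}
\end{Lemm}

\begin{proof}
Case (1) is immediate. For $n\le n'$ we have $\tau(n')\le C\tau(n)$ and $\tau(n)\le\frac{n'}n\tau(n')$. In case (2), join $B$ to $B'$ by nested discs whose depths increase by one at each step except the last. This gives
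\begin{equation}\label{chain}
\Omega_f(n,m)\le C\tau(n)+C\int_n^m\tau(q)\,dq\le C\tau(n)+C\rho(\ln m)\ln(m/n),
\end{equation}
and $\tau(n)\le Cn^{-\alpha}$. In case (3), let $B=B(x,r)$ with $r=e^{-n}$. If $|x_2|\ge2r$, then $|\nabla f|\le C\tau(n)/r$ on $B$. Otherwise we move vertically and then horizontally, and get
\[
|f(y)-f(x_1,3r)|\le C\tau(n)\big(1+\ln(3r/|y_2|)\big),\qquad y\in B.
\]
In both cases the mean oscillation on $B$ is at most $C\tau(n)$, so (2) holds.
\end{proof}

\subsection{Regularity of the velocity}
For $n\ge1$ we set
\[
\mu_u(n)=e^n\sup_{|x-y|\le e^{-n}}|u(x)-u(y)| .
\]

\begin{Prop}\label{BS}
Let $u=K*(\kappa\omega)$ and $\Sigma(q)=\|\omega\|_{L^p}+\sum_{j=1}^q\Omega_\omega(j,j)$. Then
\[
\mu_u(n)\le C\sum_{q\in\mathbb N,\ q\ge n}e^{n-q}\,\Sigma(q).
\]
\end{Prop}

\begin{proof}
A smooth radial partition of unity gives $K=K_0+\sum_{q\ge1}K_q$, where $\nabla K_0\in L^{p'}$ and $K_q(z)=K(z)\zeta(e^q|z|)$ with $\zeta\in C_c^\infty((0,1))$. Fix $x$ and let $c_q$ be the mean of $\omega$ on $B(x,e^{-q})$, so that $|c_q|\le C\Sigma(q)$. Writing $\omega=(\omega-c_q)+c_q$ we obtain
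\[
|K_q*(\kappa\omega)(x)|\le Ce^{-q}\Sigma(q),\qquad|\nabla K_q*(\kappa\omega)(x)|\le C\Omega_\omega(q,q)+C\Sigma(q)|\nabla K_q*\kappa(x)| .
\]
The last term vanishes in the plane. In the half-plane $K_q*\kappa$ depends only on $x_2$, and its derivative is $2\int K_q(z_1,x_2)\,dz_1$. The second component of this integral vanishes by parity. The first is at most $Ce^q|x_2|$, and is zero if $|x_2|\ge e^{-q}$. Hence $\sum_q|\nabla K_q*\kappa(x)|\le C$. The terms with $q<n$ thus add up to a field with Lipschitz constant $C\Sigma(\lceil n\rceil)$. For the other terms we use the uniform bound.
\end{proof}

We call $u$ \emph{Osgood} on $[0,T]$ if $\mu_{u(t)}(n)\le h(n)$ there, with $h$ nondecreasing and $\int^\infty dn/h(n)=\infty$. By Proposition \ref{BS}, a bound for $\omega$ in $L^p\cap\BMO$ gives this with $h(n)=Cn$. An Osgood field has unique integral curves, and we write $\psi_t$ for its flow.

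We use Yudovich's theorem \cite{Y1,Ch} in the following form. For $\omega_0\in L^p\cap L^\infty$ there is a unique global solution $\omega(t)=\omega_0\circ\psi_t^{-1}$. The maps $\psi_t$ preserve Lebesgue measure, and $\mu_{u(t)}(n)\le Cn\|\omega_0\|_{L^p\cap L^\infty}$, so that $\psi_t^{\pm1}$ are H\"older continuous. If $\omega_0$ is also Lipschitz, then $\omega(t)$ is H\"older, and $u(t)$ is Lipschitz by Proposition \ref{BS}. Both bounds are locally uniform in time. The following standard lemma is proved in the appendix.

\begin{Lemm}\label{stab}
Let $\omega_0^k\in L^p\cap L^\infty$ converge to $\omega_0$ in $L^p\cap L^r$, $r>2$, and let $T>0$.
\begin{enumerate}
\item Along a subsequence, the solutions $\omega^k(t)$ converge weakly to a weak solution with datum $\omega_0$, and $u^k$ converges locally uniformly to its velocity.
\item If some weak solution $\omega$ with datum $\omega_0$ has an Osgood velocity on $[0,T]$, it is the only weak solution. Moreover $\psi^k_t\to\psi_t$ locally uniformly, $\psi_t$ preserves measure, and $\omega(t)=\omega_0\circ\psi_t^{-1}$.
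\end{enumerate}
\end{Lemm}

\subsection{Regularity of the flow map}
A \emph{gauge} is a function $W(t,n)\ge e$, defined for $n\ge1$ and $C^1$ in $t$, such that
\begin{equation}\label{gauge}
\partial_tW\ \text{ and }\ \frac W{n^{1-\alpha}}\ \text{ are nondecreasing in }n,\qquad\frac W{n^{1-\alpha/2}}\ \text{ is nonincreasing in }n .
\end{equation}
There is then a unique $N=N(t)\ge8e$ with $W(t,N)=N/8$, and $W(t,q)\le q/8$ for $q\ge N$.

\begin{Prop}\label{flow}
Let $u$ be a Lipschitz divergence-free field and $W$ a gauge. Assume that
\begin{equation}\label{hyp}
\mu_{u(t')}(n)\le\partial_tW(t',n)\qquad\text{for }0\le t'<t,\ n\ge1 .
\end{equation}
Then for $q\ge N(t)$,
\begin{align*}
|x-y|\le e^{-q}&\ \Longrightarrow\ |\psi_t^{-1}x-\psi_t^{-1}y|\le e^{-q+W(t,q)},\\
|x-y|\ge e^{-q}&\ \Longrightarrow\ |\psi_t^{-1}x-\psi_t^{-1}y|\ge e^{-q-2W(t,q)} .
\end{align*}
\end{Prop}

\begin{proof}
Let $d(t')$ be the distance between the two particles which are at $x\neq y$ at time $t$. Put $\nu=\max(1,\ln(1/d))$ and $M=\max_{[0,t]}\nu$. Since $|\dot\nu|\le\partial_tW(t',M)$, the oscillation of $\nu$ on $[0,t]$ is at most $W(t,M)$. If $M\ge q$, we also have $W(t,M)\le MW(t,q)/q\le M/8$.

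If $\nu(t)\ge q$, it follows that $\nu(0)\ge M(1-W(t,q)/q)\ge q-W(t,q)>1$. If $\nu(t)\le q<M$, it follows that $M\le8q/7$, and then $M-q\le2W(t,q)$. If $M\le q$ the second claim is trivial.
\end{proof}

\section{Regularity persistence}\label{pers}

In this section $\rho$ is a sublinear weight.

\subsection{Composition in the space $\cL^\alpha_\rho$}

\begin{Prop}\label{comp}
Under the assumptions of Proposition \ref{flow}, let $\|f\|_{\alpha,\rho}\le1$ and $g=f\circ\psi_t^{-1}$. Then for $m\ge n\ge N(t)$,
\begin{equation}\label{c1}
\Omega_g(n,m)\le C\rho(\ln n)\frac{W(t,n)}n+C\rho(\ln m)\ln\frac mn .
\end{equation}
For $m\ge N(t)$ and every disc $B$ of depth at most $m$,
\begin{equation}\label{c2}
\fint_B|g|\le C\rho(\ln m)\ln m .
\end{equation}
The constant $C$ does not depend on $W$.
\end{Prop}

\begin{proof}
Put $m^+=m+2W(t,m)\le5m/4$ and $\delta=e^{-m^+}$. Let $B$ have depth at most $m$, let $E=\psi_t^{-1}(B)$, and let $E_\delta$ be the open $\delta$-neighbourhood of $E$. Proposition \ref{flow} gives $\psi_t(E_\delta)\subset2B$, so $|E_\delta|\le4|B|$. By Fubini's theorem, for any constant $k$,
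\begin{equation}\label{fub}
\fint_B|g-k|=\frac1{|B|}\int_E|f-k|\le\frac1{|B|}\int_{E_\delta}\Big(\fint_{B(z,\delta)}|f-k|\Big)dz\le4\sup_{z\in E_\delta}\fint_{B(z,\delta)}|f-k| .
\end{equation}
For $k=0$ the right side is at most $C\|f\|_{L^p}+4\Omega_f(1,m^+)$. This gives \eqref{c2}.

Now let $B=B(x,e^{-n})$ and let $B'\subset B$ have depth $m$. Put $n^-=n-2W(t,n)\ge3n/4$ and $\tilde B=B(\psi_t^{-1}x,e^{-n^-})$. By Proposition \ref{flow} and $W\ge e$, the disc $\tilde B$ contains every $B(z,\delta)$ with $z\in E_\delta$. Applying \eqref{fub} to $B$ and to $B'$ with $k=f_{\tilde B}$, we get $\Omega_g(n,m)\le8\Omega_f(n^-,m^+)$. We have $n^{-\alpha}\le W(t,n)/n$ and $\ln(m^+/n^-)\le\ln(m/n)+CW(t,n)/n$. Therefore
\[
\Omega_g(n,m)\le C\rho(\ln m)\Big(\frac{W(t,n)}n+\ln\frac mn\Big).
\]
Finally $\rho(\ln m)\le\rho(\ln n)(1+\ln(m/n))$ by \eqref{rho}, and $W(t,n)\le n$. This yields \eqref{c1}.
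\end{proof}

\subsection{Application to the Euler equations}

\begin{proof}[Proof of Theorem \ref{main}]
After rescaling time we may assume $\|\omega_0\|_{\alpha,\rho}=1$.

\emph{Step 1: the gauge.} Let $A\ge1$ be a constant to be fixed, and put $\Lambda=2A/\alpha$. Define $\sigma$ by
\[
\dot\sigma=\Lambda\sigma\rho(\sigma),\qquad\sigma(0)=1 .
\]
It is finite on $[0,T_*)$, where $T_*=\Lambda^{-1}\int_1^\infty\frac{ds}{s\rho(s)}$. We set
\[
\Phi(t,s)=\sigma(t)+A\int_0^t\rho(s+\sigma(t'))\,dt',\qquad W(t,n)=n^{1-\alpha}e^{\Phi(t,\ln n)} .
\]
By \eqref{rho}, $\Phi(t,\cdot)$ is nondecreasing with Lipschitz constant at most
\[
A\int_0^t\frac{\rho(\sigma)}\sigma\,dt'=\frac A\Lambda\int_1^{\sigma(t)}\frac{ds}{s^2}\le\frac\alpha2 .
\]
Also $\Phi(t,0)=\sigma+\frac\alpha2\ln\sigma\le2\sigma$, and
\begin{equation}\label{dW}
\partial_tW=W\big(\Lambda\sigma\rho(\sigma)+A\rho(\ln n+\sigma)\big).
\end{equation}
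So $W$ is a gauge and $W\le e^{2\sigma}n^{1-\alpha/2}$. In particular $\ln N(t)\le C\sigma(t)$, with $C$ independent of $A$.

\emph{Step 2: the a priori estimate.} Suppose that $\omega_0$ is bounded and Lipschitz, with $\|\omega_0\|_{\alpha,\rho}\le1$, and that \eqref{hyp} holds for some $t<T_*$. Proposition \ref{comp} gives
\[
\Omega_{\omega(t)}(j,j)\le C\sigma\rho(\sigma)\quad(j\le N),\qquad\Omega_{\omega(t)}(j,j)\le C\rho(\ln j)\frac{W(t,j)}j\quad(j\ge N).
\]
From \eqref{gauge} we have $\min(q,N)\le8W(t,q)$ and
\[
\sum_{j\le q}\frac{W(t,j)}j\le\frac{W(t,q)}{q^{1-\alpha}}\sum_{j\le q}j^{-\alpha}\le\frac{W(t,q)}{1-\alpha}.
\]
Hence $\Sigma(q)\le CW(t,q)\big(\sigma\rho(\sigma)+\rho(\ln q+\sigma)\big)$. For $q\ge n$ this expression is at most $(q/n)^2$ times its value at $n$. By Proposition \ref{BS},
\[
\mu_{u(t)}(n)\le C_1W(t,n)\big(\sigma\rho(\sigma)+\rho(\ln n+\sigma)\big),
\]
where $C_1\ge1$ does not depend on $A$. We take $A=2C_1$. Then \eqref{dW} gives $\mu_{u(t)}\le\frac12\partial_tW(t,\cdot)$.

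Let $H(t)=\sup_n\mu_{u(t)}(n)/\partial_tW(t,n)$. This function is continuous, because $u$ is continuous in time with values in $L^\infty$, $\mu_u$ is locally bounded in time uniformly in $n$, and $\partial_tW\ge n^{1-\alpha}$. We have shown that $H\le1$ on $[0,t)$ implies $H(t)\le1/2$, and this includes $t=0$. So $H\le1/2$ on $[0,T_*)$, and \eqref{c1}, \eqref{c2} hold for $g=\omega(t)$ at all these times.

\emph{Step 3: conclusion.} We apply Step 2 to radial mollifications of $\omega_0$ and pass to the limit with Lemma \ref{stab}(1). The bounds survive by convexity. On $[0,T]$, $T<T_*$, the limit satisfies $\mu_{u(t)}(n)\le\partial_tW\le C_Tn^{1-\alpha/3}$. Its velocity is Osgood, so Lemma \ref{stab}(2) gives uniqueness and the flow.

By Step 1 and the subadditivity of $\rho$,
\[
\rho(\ln n)\frac{W(t,n)}n\le C_T\,\rho(\ln n)\min\big(n^{-\alpha/2},\,n^{-\alpha}e^{AT\rho(\ln n)}\big).
\]
This is $O(n^{-\beta})$ for the values of $\beta$ listed in the theorem. Thus \eqref{c1} is the required bound for $n\ge N(t)$. Since $N$ is bounded on $[0,T]$, the range $n\le N(t)$ follows from \eqref{c2}.
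\end{proof}

\section{Optimality}\label{opt}

All the examples have the symmetry of the Bahouri--Chemin flow \cite{BC}. The function $\kappa\omega$ is odd in both variables, and it equals $-\phi\le0$ on the quadrant $Q=\{x_1,x_2>0\}$. The flow preserves $Q$ and the axes. We use the coordinates $a=\ln(1/x_1)$ and $b=\ln(1/x_2)$, so that $\dot a=-u_1/x_1$ and $\dot b=-u_2/x_2$ along trajectories. The strain is measured by
\[
\lambda(t,a)=\frac4\pi\int_{Q\cap\{|y|\ge4e^{-a}\}}\frac{y_1y_2}{|y|^4}\,\phi(t,y)\,dy,
\]
which is nondecreasing in $a$. On the sector $S=\{y\in Q:\ y_1/2\le y_2\le y_1\}$, the measure $y_1y_2|y|^{-4}dy$ gives mass $c\,dq$ to the slice $q\le a(y)\le q+dq$. We fix a smooth radial cut-off $0\le\chi\le1$, equal to $1$ on $B(0,e^{-3})$ and supported in $B(0,e^{-2})$.

\subsection{Loss of regularity in the plane}
We let a hyperbolic flow deform a small perturbation, as in \cite{BL,SK}. Testing a map against a $\BMO$ function adapted to it is an idea from Reimann's work \cite{R}. Here the map depends on the function, and we close the loop by a fixed point. Let $\mathcal M$ be the centred maximal operator. We use the theorem of Coifman and Rochberg \cite{CR}: $\|\ln\mathcal Mh\|_{\BMO}\le C$ for every nonzero $h\in L^1(\R^2)$, with an absolute constant.

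\begin{proof}[Proof of Theorem \ref{loss}]
In case (1) put $\gamma=\alpha$. In case (2) put $\gamma=1$ and $\rho=1$. Let $(t_k)$ run through each rational of $(0,T_0)$ infinitely often. The numbers $n_k>6n_{k-1}$ are chosen inductively, and as large as needed below. Set
\[
\lambda_k=\int_1^{n_k}q^{-\gamma}dq,\qquad x_k=(e^{-n_k},e^{-n_k}),\qquad U_k=\bar B(x_k,e^{-n_k}/2)\subset Q .
\]
We consider the data
\[
\phi_0=\bar\phi+\eta,\qquad\bar\phi(x)=\chi(x)|\ln\min(x_1,x_2)|^{-\gamma},
\]
where $0\le\eta\le1$ is supported in $\bigcup U_k$.

\emph{Step 1: the strain.} These data are uniformly bounded. So for $t\le T_0$ small, $\psi_t^{\pm1}$ changes the logarithm of a small distance by a factor at most $2$. Since the axes are invariant, $\bar\phi\circ\psi_t^{-1}(y)\le C|\ln|y||^{-\gamma}$ for small $y\in Q$, and the reverse inequality holds, with a constant $c$, for small $y\in S$. The images of the $U_j$ with $j<k$ lie in $\{e^{-3n_{k-1}}\le|y|\le C\}$. Those with $j\ge k$ have total area at most $Ce^{-2n_k}$. Hence $\eta$ contributes at most $Cn_{k-1}$ to $\lambda(t,a)$ when $a\le n_k$. For large $n_k$ we obtain
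\begin{equation}\label{strain}
c_1\lambda_k\le\lambda(t,a)\le C_1\lambda_k\qquad(n_k/2\le a\le n_k,\ t\le T_0),
\end{equation}
with constants independent of $k$ and $\eta$. Put
\[
L_k=c_1t_k\lambda_k,\quad V_k=2C_1t_k\lambda_k,\quad a_k=n_k-V_k-1,\quad r_k=e^{-n_k-3V_k},\quad A_k=L_k\tau(n_k).
\]
For large $n_k$ we have $2\le L_k\le V_k\le n_k/10$ and
\begin{equation}\label{Ak}
k\,n_k^{-\gamma}\le A_k\le2^{-k}.
\end{equation}
The lower bound holds because $n_k^\gamma A_k\approx t_k\rho(\ln n_k)$ in case (1), and $n_kA_k\approx t_k\ln n_k$ in case (2).

Let $J=\operatorname{diag}(-1,1)$. The vorticity outside $B(0,4e^{-a_k})$ induces a field whose gradient at $0$ is $\lambda(t,a_k)J$, and whose second derivatives are $O(e^{a_k})$ on $B(0,e^{-a_k})$. The rest obeys the usual log-Lipschitz bound, rescaled to this disc. So for $x,y\in B(0,e^{-a_k})$ with $|x-y|\ge r_ke^{-2V_k}$,
\begin{equation}\label{lin}
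|u(x)-u(y)-\lambda(t,a_k)J(x-y)|\le C(1+V_k)|x-y|\le\tfrac14c_1\lambda_k|x-y|,
\end{equation}
provided $T_0$ is small and $n_k$ is large. Consider two particles in this disc which are within $\delta\ge r_ke^{-2V_k}$ of each other at some time in $[0,t_k]$. By \eqref{strain} and \eqref{lin}, they stay within $e^{V_k}\delta$. Comparing first with the origin, we see by continuity that the particle issued from $x_k$, and all the particles used below, remain in the disc.

\emph{Step 2: separation.} Let $y_k=\psi_{t_k}(x_k)$, $B_k=B(y_k,r_k)$ and $B'_k=B_k+(4r_k,0)$. Their preimages $E_k,E'_k$ under $\psi_{t_k}$ lie in $B(x_k,5r_ke^{V_k})$. Let $z$ be the difference between a particle ending in $B'_k$ and one ending in $B_k$. At time $t_k$ we have $z_1\ge2r_k\ge|z_2|$. By \eqref{lin}, the cone $|z_2|\le z_1$ is invariant backward in time, and inside it $-\dot z_1\ge\frac12c_1\lambda_kz_1$. Therefore
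\begin{equation}\label{sep}
\operatorname{dist}(E_k,E'_k)\ge2r_ke^{L_k/2}.
\end{equation}

\emph{Step 3: the fixed point.} Define
\[
G_k=\big(1+L_k^{-1}\ln\mathcal M\mathbf 1_{E_k}\big)_+,\qquad\tilde\eta_k=A_k\,\zeta_k*G_k,
\]
where $\zeta_k$ is a standard mollifier supported in the disc of radius $\frac12r_ke^{-V_k}$. Then $0\le G_k\le1$, $G_k=1$ on $E_k$, and $\|G_k\|_{\BMO}\le C_0/L_k$. As $|E_k|=\pi r_k^2$, the function $G_k$ vanishes at distance $r_ke^{L_k/2}$ or more from $E_k$. With Step 1 and \eqref{sep} this gives
\begin{equation}\label{values}
\tilde\eta_k=A_k\ \text{ on }\psi_{t_k}^{-1}(\tfrac12B_k),\qquad\tilde\eta_k=0\ \text{ on }E'_k .
\end{equation}
Moreover $\eta_k=\tilde\eta_k$ satisfies
\begin{equation}\label{K}
\operatorname{supp}\eta_k\subset U_k,\quad0\le\eta_k\le A_k,\quad\|\nabla\eta_k\|_{L^\infty}\le e^{2n_k},\quad\|\eta_k\|_{\BMO}\le C_0\tau(n_k).
\end{equation}
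The sums $\eta=\sum\eta_k$ subject to \eqref{K} form a nonempty convex set, compact for the uniform norm. The map $\eta\mapsto\sum\tilde\eta_k$ sends this set to itself. It is continuous: $\mathbf 1_{E_k}$ depends continuously on $\eta$ in $L^2$ by Lemma \ref{stab}, $\mathcal M$ is continuous on $L^2$, and $G_k$ is a Lipschitz function of $\mathcal M\mathbf 1_{E_k}$. Schauder's theorem provides a fixed point $\eta$, and we take this datum.

\emph{Step 4: conclusion.} The odd extension of $\bar\phi$ has modulus of continuity $C|\ln r|^{-\gamma}$. By \eqref{K}, the mean oscillation of $\eta_k$ on a disc of depth $n$ is at most
\[
Ce^{-n_k}\ \text{ if }n\le n_k/2,\qquad C\tau(n)\ \text{ if }n_k/2\le n\le3n_k,\qquad Ce^{-n/3}\ \text{ if }n\ge3n_k .
\]
The middle case occurs for at most one $k$, and the last for at most $n$ values of $k$. So the odd extension of $\eta$ has mean oscillation at most $C\tau(n)$. In case (1), Lemma \ref{member} gives $\omega_0\in\cL^\alpha_\rho$. In case (2) we get $\omega_0\in L^1mo$. This space lies in $L^\alpha mo_{\ln}$ by \eqref{chain}, since $\ln(m/n)\ge c/n$ when $m\ge n+\ln2$.

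We have $\bar\phi\le Cn_k^{-\gamma}$ on $U_k$. By \eqref{Ak} and \eqref{values}, the values of $\phi(t_k)$ on $\frac12B_k$ exceed those on $\frac12B'_k$ by at least $(k-C)n_k^{-\gamma}$. Both discs lie in $10B_k$, whose depth is comparable to $n_k$. Hence $\omega(t)\notin L^\gamma mo$ for every rational $t\in(0,T_0)$. In case (2), the mean on one of the two small discs differs from the mean on $10B_k$ by at least $(k-C)/(2n_k)$. The logarithm of the ratio of their depths is $O(1/n_k)$, so $\omega(t)\notin L^\alpha mo_{\ln}$.
\end{proof}

\subsection{Breakdown in the half-plane}
We use the geometry of Kiselev and \v Sver\'ak \cite{KS}, with the following variant of their key lemma. It is proved in the appendix.

\begin{Lemm}\label{key}
Let $\phi\in L^q(Q)$ for all $1\le q<\infty$, and let $x\in Q$ satisfy $4\le a\le b$. Let $D_q$ be the upper half-disc of centre $(x_1,0)$ and depth $q$, and put
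\[
o_q=\inf_f\Big(\fint_{D_q}|\phi(y)-f(y_2)|^4dy\Big)^{1/4}.
\]
Then $|\dot a-\lambda(a)|\le C\|\phi\|_{L^{a+1}}$, and for every $m\ge a+1$,
\[
|\dot a+\dot b|\le C(m-a)\|\phi\|_{L^m}+C\sum_{q\in\{m,m+1,\dots\},\ q\le\max(b,m)}o_q .
\]
In particular $\dot a-\dot b\ge2\lambda(a)-C\|\phi\|_{L^{a+1}}$ on the diagonal $a=b$.
\end{Lemm}

\begin{proof}[Proof of Theorem \ref{break}(1)]
Take
\[
\phi_0=\chi(x)\Big(a^{-\alpha}+\rho(\ln b)\frac{(b-a)_+}b\Big).
\]
After extension, odd in $x_1$ and even in $x_2$, the two terms satisfy conditions (1) and (3) of Lemma \ref{member} respectively. So $\omega_0\in\cL^\alpha_\rho$. Also $\|\phi_0\|_{L^q}\le C\ln^2q$ for $q\ge2$.

Suppose that a weak solution is bounded in $\BMO$ on $[0,T]$. Constants may now depend on this bound and on $T$. The velocity is log-Lipschitz, so by Lemma \ref{stab} the solution is symmetric and is transported by its flow. Near the origin $|\dot a|\le Ca$ and $|\dot b|\le Cb$. After decreasing $T$, we may assume that $a$ and $b$ vary by a factor at most $2$ along trajectories there. Thus $\phi(t,x)\ge(2a)^{-\alpha}$ near the origin. With Lemma \ref{key} we get, for large $a$,
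\begin{equation}\label{two}
c\,a^{1-\alpha}\le\lambda(t,a)\le Ca .
\end{equation}

Put $I(t,n)=\int_0^t\lambda(t',n)\,dt'$. Consider a particle which at time $t$ is at $x\in S$, with $a(x)=q$ large. On $[0,t]$ it satisfies $q/2\le a\le2q$ and $b\le3q$. Let $\theta=b-a$. We apply Lemma \ref{key} with $m=a+1$, noting that all the $o_j$ are bounded by the John--Nirenberg inequality. As long as $\theta\ge0$,
\[
-\dot\theta=2\dot a-(\dot a+\dot b)\ge2\lambda(t',q/2)-C\ln^2q-C\theta\ge\lambda(t',q/2)-C\theta .
\]
Since $\theta(t)\ge0$, integration backward in time shows that $\theta\ge0$ on $[0,t]$ and $\theta(0)\ge cI(t,q/2)$. Consequently
\[
\phi(t,x)\ge c\,\rho(\ln(q/2))\,I(t,q/2)/q .
\]
Integrating over the part of $S$ where $2n\le q\le3n$, we find for all large $n$
\[
\partial_tI(t,4n)\ge c\,\rho(\ln n)\,I(t,n).
\]
We iterate $k$ times, starting from $I(t,n)\ge t$, and use \eqref{two}:
\[
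\big(c\rho(\ln n)\big)^k\frac{T^{k+1}}{(k+1)!}\le I(T,4^kn)\le CT4^kn .
\]
For $k=\lceil\ln n\rceil$, taking $k$-th roots gives $\rho(\ln n)\le C\ln n$. This contradicts the unboundedness of $\rho_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{break}(2)]
For $n\ge e$ let $g(n)=\rho(\ln n)\ln n$. Then
\[
1\le g(n)\le C\ln^2n,\qquad0\le g'(n)\le2\tau(n)\le C\frac{\ln n}n,\qquad g(2n)\le Cg(n),\qquad\int^\infty\frac{dn}{ng(n)}<\infty .
\]
Let $0\le\chi_0\le1$ be smooth, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. Put $\xi=a+b$ and
\[
\phi_0=\chi(x)\,\chi_0(e^{n_0}x_1)\,g(\xi).
\]
By Lemma \ref{member}(3), $\omega_0\in\cL^\alpha_\rho$. We first replace $g$ by $g_M=g(\min(\cdot,M))$, with $M>n_0$. The datum and the velocity are then Lipschitz. Uniformly in $n_0$ and $M$, we have $\|\phi(t)\|_{L^q}\le Cg(q)$ for $q\ge3$, and $\|u\|_{L^\infty}\le U$ with some $U\ge1$.

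The constants $c_0,\Lambda,a_0,n_0$ will be fixed in this order, independently of $M$. Define
\[
\dot\ell=c_0\,\ell g(\ell),\quad\ell(0)=n_0,\qquad T=\frac1{c_0}\int_{n_0}^\infty\frac{dn}{ng(n)},\qquad\beta(t)=\tfrac14+\Lambda t,
\]
so that $\ell(t)\to\infty$ as $t\to T$. We take $n_0$ so large that $\Lambda T\le\frac14$ and $100\,UT\le e^{-a_0}$. Let
\[
\cR(t)=\{x\in Q:\ x_2\le x_1,\ \ e^{-\ell(t)}\le x_1\le e^{-a_0}-2Ut\},
\]
and let $\cR'\subset Q$ be the set where both cut-offs equal $1$. It contains all points of $Q$ close enough to $\cR(0)$. We claim that, as long as $\ell(t)\le M$,
\begin{equation}\label{boot}
\psi_t^{-1}\cR(t)\subset\cR'\qquad\text{and}\qquad|\xi(x)-\xi(\psi_t^{-1}x)|\le\xi(x)^{\beta(t)}\quad\text{on }\cR(t).
\end{equation}
Assuming \eqref{boot} on $[0,t]$, we shall prove it at time $t$ with $\cR(0)$ in place of $\cR'$ and with a factor $\frac12$ in the inequality. Since $\dot\xi$ is bounded for fixed $M$, the claim then follows by continuity.

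\emph{Step 1: the strain.} If $a_0$ is large, \eqref{boot} gives on $\cR(t')$, for $t'\le t$,
\begin{equation}\label{close}
|\phi(t',x)-g_M(\xi)|\le C\xi^{\beta(t')-1}\ln\xi\le\tfrac12 .
\end{equation}
The particles located in $S\cap\{e^{-a_0}/2\le y_1\le e^{-4}\}$ have moved by at most $e^{-a_0}/100$. Hence $\phi(t',y)\ge g(a(y))/2$ for all $y\in S$ with $4\le a(y)\le\ell(t')$. It follows that $\lambda(t',a)\ge4c_0\,ag(a)$ for $a_0\le a\le\ell(t')$, where $c_0$ depends only on $\rho$. This fixes $c_0$. For large $a_0$, Lemma \ref{key} now gives $\dot a\ge3c_0\,ag(a)$ on $\cR(t')$, and $\dot a-\dot b>0$ on its diagonal side.

\emph{Step 2: invariance.} Follow a particle of $\cR(t)$ backward in time. By Step 1 it cannot cross the diagonal. Its distance to the right side of $\cR(t')$ is at least $U(t-t')$. The quantity $d=\ell-a$ satisfies $\dot d\le-1$ when $0\le d\le1$, if $n_0$ is large, so $d(t')\ge t-t'$. The particle therefore stays in $\cR(t')$ for $0\le t'\le t$. Moreover, at time $t'<t$ the half-disc $D_m$ lies in $\cR(t')$ for
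\[
m=a+L,\qquad L=\ln\frac3{t-t'} .
\]

\emph{Step 3: almost conservation of $\xi$.} We apply Lemma \ref{key} with this $m$ and with $f(y_2)=g_M(a+\ln(1/y_2))$. On $D_q$, $q\ge m$, we have $\xi(y)\ge q$ and $|g_M(\xi(y))-f(y_2)|\le Ce^{a-q}$. By \eqref{close},
\[
o_q\le Ce^{a-q}+Cq^{\beta(t')-1}\ln q .
\]
Since $\frac14\le\beta\le\frac12$, summation gives
\[
|\dot\xi|\le CLg(a+L)+C\xi^{\beta(t')}\ln\xi\le CL^3\ln^2\xi+C\xi^{\beta(t')}\ln\xi .
\]
By \eqref{boot}, $\xi(t')\le2\xi(t)$ along the trajectory. As $L^3$ is integrable in $t'$, we obtain
\[
|\xi(t)-\xi(0)|\le C\ln^2\xi(t)+\frac C\Lambda\,\xi(t)^{\beta(t)},
\]
with $C$ independent of $\Lambda,a_0,n_0,M$. We take $\Lambda=4C$, and then $a_0$ large. The right side is then at most $\frac12\xi(t)^{\beta(t)}$, and the claim is proved.

\emph{Step 4: collapse.} The flow preserves the order of boundary points. By Step 2, the particle issued from $(e^{-n_0},0)$ satisfies $0\le x_1(t)\le e^{-\ell(t)}$ as long as $\ell(t)\le M$. Let $M\to\infty$ along a subsequence given by Lemma \ref{stab}(1). We get a weak solution with the datum $\omega_0$, and an integral curve of its velocity going from $(e^{-n_0},0)$ to the origin by time $T$. The origin is a stagnation point, so this velocity is not Osgood on $[0,T]$. By Lemma \ref{stab}(2), no weak solution has an Osgood velocity on $[0,T]$.
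\end{proof}

\appendix
\section{Technical lemmata}

\begin{proof}[Proof of Lemma \ref{stab}]
For any weak solution, $u$ is bounded and H\"older in $x$, and $\nabla u\in L^\infty_tL^2$. With $\mathbb P$ the Leray projector,
\begin{equation}\label{vel}
u(t)-u(0)=-\int_0^t\mathbb P(u\cdot\nabla u)\,dt' ,
\end{equation}
because the difference of the two sides is curl-free, divergence-free, and in $L^2+L^{2p/(2-p)}$. These bounds are uniform for the $u^k$, so (1) follows from Ascoli's theorem.

For (2) we use Yudovich's energy method. Let $v$ be the velocity of another weak solution with the same datum, and put $w=u-v$. By \eqref{vel}, $w$ is Lipschitz in time with values in $L^2$, and
\[
\frac12\frac d{dt}\|w\|_{L^2}^2=-\int(w\cdot\nabla u)\cdot w .
\]
The mollification $u_n$ of $u$ at scale $e^{-n}$ satisfies $\|\nabla u_n\|_{L^\infty}\le Ch(n)$ and $\|u-u_n\|_{L^\infty}\le e^{-n}h(n)$. We integrate by parts in the term containing $u-u_n$. For $y=\|w\|_{L^2}$ this gives
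\[
\dot y\le Ch(n)\big(y+e^{-n}\|\nabla w\|_{L^2}\big),\qquad n\ge1 .
\]
Taking $n=\ln(1/y)$ when $y$ is small, we get $\dot y\le Cy\,h(\ln(1/y))$. Osgood's lemma gives $y=0$.

Hence the whole sequence $u^k$ converges to $u$. Limits of integral curves of $u^k$ are integral curves of $u$, and these are unique. So $(\psi_t^k)^{\pm1}\to\psi_t^{\pm1}$ locally uniformly. The remaining assertions follow by passing to the limit against test functions.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Write $\bar y=(y_1,-y_2)$ and $\tilde y=(-y_1,y_2)$. By symmetry, the Biot--Savart law reads
\begin{align*}
\dot a&=\frac2\pi\int_Q\Big(\frac{(y_2-x_2)y_1}{|x-y|^2|x-\tilde y|^2}+\frac{(y_2+x_2)y_1}{|x+y|^2|x-\bar y|^2}\Big)\phi(y)\,dy,\\
-\dot b&=\frac2\pi\int_Q\Big(\frac{(y_1-x_1)y_2}{|x-y|^2|x-\bar y|^2}+\frac{(y_1+x_1)y_2}{|x+y|^2|x-\tilde y|^2}\Big)\phi(y)\,dy .
\end{align*}
Let $k(y)$ be the first kernel in the second line. For $|y|\ge4x_1$, each of the four kernels equals $y_1y_2|y|^{-4}+O(x_1|y|^{-3})$. For $|y|\le4x_1$, the three kernels other than $k$ are bounded by $1/(x_1|x-y|)$. By H\"older's inequality these errors contribute at most $Cx_1^{-2/m}\|\phi\|_{L^m}\le C\|\phi\|_{L^m}$, for any $m\ge a+1$. This proves the first estimate.

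It remains to bound $\int k\phi$ over $Q\cap\{|y|\le4x_1\}$. We have $|k|\le1/(|x-y||x-\bar y|)$ and $|x-\bar y|\ge\max(x_2,|y-(x_1,0)|)$. Let $P_q=D_q\setminus D_{q+1}$ if $q\le b-1$, and in general allow either this half-annulus or, when $q>b-1$, the whole half-disc $P_q=D_q$. On $P_q$ we have $|k|\le Ce^q/|x-y|$, so for any function $h$,
\begin{equation}\label{piece}
\int_{P_q}|kh|\le C\Big(\fint_{D_q}|h|^4\Big)^{1/4}.
\end{equation}
The region outside $D_m$ is covered by at most $C(m-a)$ half-annuli of depth at most $m$. By \eqref{piece} with $h=\phi\mathbf 1_Q$, each contributes at most $C\|\phi\|_{L^m}$.

We split $D_m$ into the half-annuli with $q=m,m+1,\dots$ and $q\le b-1$, and one last half-disc, whose depth is at most $\max(b,m)$. These pieces are symmetric about the line $y_1=x_1$, while $k$ is odd with respect to it. On each piece we may therefore subtract from $\phi$ any function of $y_2$, and \eqref{piece} gives the bound $Co_q$. This proves the second estimate. On the diagonal we take $m=a+1$ and use $o_m\le C\|\phi\|_{L^m}$.
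\end{proof}

\end{document}
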